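\documentclass[preprint,amsmath,amssymb]{revtex4}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\F{{\cal F}}
\def\G{{\cal G}}

\begin{document}

\title{Geometrothermodynamics of general binary systems of Kerr black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider two coaxial Kerr black holes with arbitrary positive masses and arbitrary angular momenta, held apart by a strut. We derive the fundamental equation of this five-parameter system, which extends Christodoulou's mass formula to two bodies. It implies that the horizon areas, the angular momenta and the interaction force determine the binary uniquely, and that the distance between the horizons is an admissible thermodynamic variable in every state. We then find the signature of the Hessian of the mass, at fixed force, in the entire equilibrium space. There are either one or two unstable modes, according to the sign of an explicit function. For identical counter-rotating black holes, the change occurs on an algebraic curve, where the curvature of geometrothermodynamics has a double pole and a branch of unequal binaries bifurcates. We also show that no binary in thermal and rotational equilibrium is a local maximum of the entropy.
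\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Stationary pairs of black holes are among the few systems in which the interaction of two horizons can be computed exactly. The static case goes back to Bach and Weyl \cite{bw}, and rotation was included in 1980 by Kramer and Neugebauer \cite{kn}. The constituents are kept apart by a conical singularity, or strut. For solutions that are regular elsewhere, it was proved in 2026 that the force across the strut is always attractive \cite{hkwx}. The general binary has five parameters, and it was written in terms of Komar masses and angular momenta by Cabrera-Munguia \cite{cm} and by Manko and Ruiz \cite{mr}.

The thermodynamics of these systems requires a pair of variables for the strut. The corresponding first law was formulated in \cite{hrr,kz}, established for the general binary in \cite{rgm}, and extended to any number of black holes in \cite{gls,cg}. Much less is known about the second derivatives of the mass, which govern stability. The analyses of \cite{chr,hrr} concern identical black holes and fluctuations that keep them identical. In particular, Herdeiro, Radu and Rebelo \cite{hrr} found numerically that the identical co-rotating binary is unstable in the grand canonical ensemble.

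Geometrothermodynamics (GTD) \cite{quev07} describes phase transitions as curvature singularities of a Legendre invariant metric. Quevedo, Quevedo and S\'anchez \cite{qqs} applied it to a three-parameter family of identical black holes. They concluded that the distance is a thermodynamic variable and that it controls the phase transition structure. As noticed in \cite{rgm}, their entropy is that of the counter-rotating pair. To go beyond symmetric configurations, one needs the mass as a function of the variables of the first law. To our knowledge, this fundamental equation has not been found for the general binary, nor has it been shown to be single valued.

In this work, we obtain the fundamental equation for all binaries with positive Komar masses, Eq.(\ref{feq}) below, and prove that it is single valued and analytic. We use it to show that the distance can replace the force as a coordinate in every state, and to count the unstable modes with no assumption of symmetry. The count reveals a transition which is already present in the family of \cite{qqs}. It is driven by a fluctuation that makes the black holes unequal, and so it could not be seen in the earlier analyses.

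The plan of the paper is the following. In Sec. \ref{sec:binsys}, we recall the exact solution and simplify its horizon quantities. In Sec. \ref{sec:gtd}, we derive in turn the fundamental equation, the equilibrium conditions and the phase transition structure, and then specialize to identical black holes. Sec. \ref{sec:con} contains a summary and states the limits of the analysis.

\section{The binary system}
\label{sec:binsys}

Let $m_i$ and $J_i=m_ia_i$, $i=1,2$, be the Komar masses and angular momenta, $M=m_1+m_2$ the total mass, and $R$ the coordinate distance between the centers. The solution \cite{cm,mr} contains a further constant $a$, subject to the cubic equation
\be
(R^2-M^2+a^2)(a_1+a_2-a)+2(R+M)(J_1+J_2-Ma)=0\ .
\label{cubic0}
\ee
With $Z=(R+M)^2+a^2$, the half-length $\sigma_1$ of the first horizon, its entropy $S_1$ (a quarter of the area) and the force $\F$ are given by Eqs.(19) and (22) of \cite{rgm}:
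\bea
\sigma_1^2&=&m_1^2-a_1^2+4m_2a_1\,\frac{[m_1(a_1-a_2+a)+Ra_1]Z+m_2a_1a^2}{Z^2}\ ,\label{sigma0}\\
S_1&=&\pi\,\frac{[(m_1+\sigma_1)Z-2m_1a_1a]^2+a_1^2(R^2-M^2+a^2)^2}{Z[(R+\sigma_1)^2-\sigma_2^2]}\ ,\label{S0}\\
\F&=&\frac{m_1m_2[(R+M)^2-a^2]}{(R^2-M^2+a^2)Z}\ .\label{F0}
\eea
Here and below, the formulas for the second black hole follow by exchanging the indices. The strut has coordinate length $L=R-\sigma_1-\sigma_2$, and its cone angle is measured by
\be
q=e^{\gamma}=\frac{1}{1+4\F}\ .
\ee
In terms of the Hawking temperatures $T_i$ and the horizon angular velocities $\Omega_i$, the first law reads \cite{rgm}
\be
dM=\sum_i(T_idS_i+\Omega_idJ_i)-\ell\,d\F\ ,\qquad \ell=qL\ .
\label{flaw}
\ee
By a {\it binary} we mean any real solution of (\ref{cubic0}) with
\be
m_i>0\ ,\quad \sigma_i>0\ ,\quad L>0\ ,\quad 0<\F<\infty\ .
\ee
No particular root of the cubic is selected. By Theorem 1.1 of \cite{hkwx}, the condition $\F>0$ excludes no solution that is regular outside the strut.

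These expressions can be simplified considerably. Let
\be
X=R+M\ ,\quad t=\frac aX\ ,\quad h=\frac{X(1+t^2)}{2}\ ,\quad y_i=\frac{m_i}{h}\ ,
\label{def1}
\ee
\be
D=1-y_1-y_2\ ,\quad P=(1-y_1)(1-y_2)\ ,\quad K=P-t^2y_1y_2\ .
\label{def2}
\ee
Then $Z=2hX$ and $R^2-M^2+a^2=ZD$, and Eq.(\ref{F0}) becomes
\be
4\F=\frac{y_1y_2(1-t^2)}{D}\ ,\qquad q=\frac DK\ .
\label{F1}
\ee
Since $R>0$, we have $y_1+y_2<2/(1+t^2)$, so that $t^2\geq1$ would give $D>0$ and $\F\leq0$. Therefore $|t|<1$, and $D$, $P$ and $K$ are positive.

Next, put $b_i=a_i/(1-y_i)$ and $\mu_i=m_i-ty_1y_2b_i$. After division by $Z$, the cubic takes the form
\be
P(b_1+b_2)=a\ .
\label{cubic}
\ee
Inserting $R=X-M$ in (\ref{sigma0}), and then eliminating $a_2$ by means of (\ref{cubic}), we find
\be
\sigma_1^2=m_1^2-a_1^2(1-y_2)^2+(1+t^2)y_1y_2a_1(a-a_2)=\mu_1^2-DKb_1^2\ .
\label{sigma1}
\ee
The first form of (\ref{sigma1}), together with (\ref{cubic}), yields
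\bea
R^2+\sigma_1^2-\sigma_2^2+2R\mu_1&=&(1-y_2)(Z-2aa_1)+y_1y_2[(1+t^2)a(a_1-a_2)-2tRb_1]\nonumber\\
&=&\frac{K(Z-2aa_1)}{1-y_1}\ ,
\eea
because the square bracket equals $-t^2(Z-2aa_1)/(1-y_1)$. Hence, with $u_i=\mu_i+\sigma_i$,
\be
u_1[(R+\sigma_1)^2-\sigma_2^2]=\frac{K(Z-2aa_1)}{1-y_1}\,u_1-2RDKb_1^2\ .
\label{den}
\ee
Moreover, $m_1-ty_1a_1=\mu_1-ty_1Db_1$ and $[t^2y_1^2+(1-y_1)^2]D-K=-2y_1(1-y_1)R/X$. The numerator of (\ref{S0}), divided by $Z$, is therefore
\be
Z[(m_1-ty_1a_1+\sigma_1)^2+a_1^2D^2]=2m_1(Z-2aa_1)u_1-4m_1(1-y_1)RDb_1^2\ .
\ee
This is proportional to (\ref{den}), and the entropy reduces to
\be
S_i=\frac{2\pi m_i(1-y_i)u_i}{K}\ .
\label{S1}
\ee
In particular, $u_i>0$. Finally, we introduce
\be
j_i=\frac{2\pi J_i}{S_i}\ ,\qquad s=\frac{(1-q)t}{1-t^2}\ ,\qquad n_i=1+2sj_i+qj_i^2\ .
\label{def3}
\ee
By (\ref{F1}), $s=ty_1y_2/K$, and Eqs.(\ref{sigma1}) and (\ref{S1}) give
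\be
j_iu_i=Kb_i\ ,\qquad 2m_i=u_in_i\ ,\qquad 2\sigma_i=u_i(1-qj_i^2)\ .
\label{ju}
\ee
It follows that $qu_i(t-j_i)^2=(1+qt^2)m_i-(1-qt^2)\sigma_i-(1+q)tPb_i$. Summing over $i$ and using (\ref{cubic}), we obtain
\be
(1-qt^2)L=2hD+q\sum_iu_i(t-j_i)^2\ .
\label{L}
\ee

\section{Geometrothermodynamic properties}
\label{sec:gtd}

The starting point of GTD is the fundamental equation. According to (\ref{flaw}), it should express $M$ in terms of $E^a=\{S_1,S_2,J_1,J_2\}$ and $\F$.

\subsection{The fundamental equation}
\label{sec:feq}

Let $S_i>0$, $J_i$ and $\F>0$ be given, and regard $t\in(-1,1)$ as a free variable. We define an angle $\theta\in(0,\pi/2)$ and two functions $\nu_i$ by
\be
\tan^2\theta=\frac{1-t^2}{4\F}\ ,\qquad
\nu_i=\frac{S_i}{4\pi}\left[1+j_i^2-(t-j_i)^2\cos^2\theta\right]=\frac{S_in_i}{4\pi}\,\frac{1-t^2}{1-qt^2}\ .
\label{nu}
\ee
The last equality follows from $\cos^2\theta=(1-q)/(1-qt^2)$. Since $s$ increases with $t$, the values of $t$ with $\nu_1,\nu_2>0$ form an open interval $I$, which contains $0$. We will show that the mass of every binary is given by
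\be
M^2=\max_{t\in I}\ \min_{\theta_1+\theta_2=\theta}\Phi\ ,\qquad
\Phi=\frac{\nu_1}{\cos^2\theta_1}+\frac{\nu_2}{\cos^2\theta_2}\ ,
\label{feq}
\ee
where $\theta_1,\theta_2>0$.

We first study the critical points of $\Phi$. Write $x=\tan\theta$ and $x_i=\tan\theta_i$, put $\sqrt q\,t=\tanh\eta$, and let a dot denote $d/d\eta$. Then $\cos\theta=\sqrt{1-q}\,\cosh\eta$, and $r_i=(t-j_i)\cos\theta$ is a linear combination of $\sinh\eta$ and $\cosh\eta$. Thus
\be
\dot r_i=\frac{(1-qtj_i)\cos\theta}{\sqrt q}\ ,\quad \ddot r_i=r_i\ ,\quad
\dot\theta=-\frac{\sqrt q\,t}{x}\ ,\quad \ddot\theta=-\frac{1+\dot\theta^2}{x}\ .
\ee
Anticipating the result, we set $M=\sqrt\Phi$ and
\be
m_i=\frac{\nu_i}{M\cos^2\theta_i}\ ,\qquad w_i=\frac{S_i}{4\pi M\cos^2\theta_i}\ ,\qquad p_i=w_ir_i\dot r_i\ .
\label{mwp}
\ee
The first variation is $\delta\Phi=2M\sum_i(m_ix_i\delta\theta_i-p_i\delta\eta)$, with $\delta\theta_1+\delta\theta_2=\dot\theta\,\delta\eta$. The critical points are therefore determined by
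\be
m_1x_1=m_2x_2\equiv\lambda\ ,\qquad p_1+p_2=\lambda\dot\theta\ .
\label{crit}
\ee
At such a point, the second variation is $\delta^2\Phi=2MQ_0$, where
\be
Q_0=\sum_i\left[m_i(1+3x_i^2)\delta\theta_i^2-4p_ix_i\delta\theta_i\delta\eta-w_i(r_i^2+\dot r_i^2)\delta\eta^2\right]
-\frac{\lambda}{x}(1+\dot\theta^2)\delta\eta^2\ .
\label{Q0}
\ee

This form is positive for $\delta\eta=0$. To find a negative direction, choose $\delta\eta=\pm1$ such that $\dot\theta\,\delta\eta=v/x$, where $v=\sqrt q\,|t|<1$, and take
\be
\delta\theta_i=\frac vx\,\frac{x_i}{x_1+x_2}\ .
\ee
As $x_i<x$, we have $0\leq x_i\delta\theta_i<1$. Consequently, for either sign of $p_i\delta\eta$,
\be
w_i(r_i^2+\dot r_i^2)+4p_ix_i\delta\theta_i\delta\eta\ \geq\ 2|p_i|+4p_ix_i\delta\theta_i\delta\eta\ \geq\ 2p_i\delta\eta\ .
\ee
By (\ref{crit}), the right-hand sides add up to $2\lambda v/x$. Furthermore, the relation $x_1+x_2=x(1-x_1x_2)$ implies
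\be
\sum_im_i(1+3x_i^2)\delta\theta_i^2=\frac{\lambda v^2}{x^2}\left[\frac{1-9x_1x_2}{x_1+x_2}+3(x_1+x_2)\right]
\leq\frac{\lambda v^2}{x^2}\left(\frac1x+3x\right).
\ee
In this direction, therefore,
\be
Q_0\leq-\frac\lambda x\,(1-v)(1+3v)<0\ ,
\label{neg}
\ee
and $Q_0$ has signature $(+,-)$ at every critical point.

For fixed $t\in I$, the function $\Phi$ is strictly convex in $\theta_1$. Its derivative is negative at $\theta_1=0$ and positive at $\theta_1=\theta$, so that it has a unique interior minimum $\phi(t)$. By (\ref{neg}), $\ddot\phi<0$ wherever $\dot\phi=0$. A function on an interval with this property has at most one critical point, which is its global maximum. Hence $\Phi$ has at most one critical point, and its value there is the right-hand side of (\ref{feq}).

It remains to identify the critical points with the binaries. Given a binary, take $t=a/X$. Then (\ref{F1}) gives $x^2=D/(y_1y_2)$ and $\cos^2\theta=y_1y_2/P$. Define the angles by
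\be
x_1=xy_2\ ,\qquad x_2=xy_1\ .
\label{xy}
\ee
Since $x_1x_2=D<1$ and $x_1+x_2=x(1-D)$, they satisfy $\theta_1+\theta_2=\theta$. Using (\ref{S1}), (\ref{ju}) and $(1-t^2)/(1-qt^2)=K/P$, we get
\be
\nu_1=\frac{m_1^2}{1-y_2}\ ,\qquad \frac{1}{\cos^2\theta_1}=\frac{(1-y_2)M}{m_1}\ .
\label{onshell}
\ee
Thus $t\in I$, $\sqrt\Phi$ is the total mass, and the $m_i$ of (\ref{mwp}) are the Komar masses. The first condition in (\ref{crit}) holds with $\lambda=hD/x$. As for the second, we have $w_i=Pu_i/2K$ and, by (\ref{ju}), $u_i(t-j_i)(1-qtj_i)=2tm_i-(1+t^2)Pb_i$. This leads to
\be
p_1+p_2-\lambda\dot\theta=\frac{y_1y_2(1+t^2)}{2K\sqrt q}\,\left[a-P(b_1+b_2)\right],
\label{stat}
\ee
which vanishes by (\ref{cubic}). The cubic equation is precisely the condition that $\Phi$ be stationary in $t$.

Conversely, suppose that $\Phi$ has a critical point and that $qj_i^2<1$. Define $m_i$ by (\ref{mwp}) and $y_i$ by (\ref{xy}). Then $D=x_1x_2>0$ and (\ref{F1}) holds, while (\ref{crit}) gives $m_i=hy_i$ with a common $h>0$. Put $X=2h/(1+t^2)$, $a=tX$, $R=X-M$ and $a_i=J_i/m_i$, and define $u_i>0$ and $\sigma_i>0$ by the last two relations in (\ref{ju}). Now (\ref{onshell}) follows from (\ref{xy}) and (\ref{mwp}). It gives (\ref{S1}), and hence the first relation in (\ref{ju}). Eq.(\ref{stat}) then gives the cubic, Eq.(\ref{ju}) gives (\ref{sigma1}), and Eq.(\ref{L}) shows that $L>0$. We have recovered a binary, and the two constructions are inverse to each other.

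We conclude that {\it a binary with prescribed $S_i$, $J_i$ and $\F$ exists if and only if $S_i>2\pi\sqrt q\,|J_i|$ and the maximum in (\ref{feq}) is attained. It is then unique, and its mass is given by (\ref{feq}).} Since the critical point is nondegenerate, the admissible values form an open set on which $M$ is analytic. This set is the equilibrium space.

Let $\bar M_i^2=S_i/4\pi+\pi J_i^2/S_i$ be Christodoulou's masses \cite{christ}. We have $\nu_i\leq\bar M_i^2$ and $\theta<\pi/2$, and the minimum of $\sum_i\bar M_i^2/\cos^2\theta_i$ for $\theta_1+\theta_2=\pi/2$ is $(\bar M_1+\bar M_2)^2$. Hence $M<\bar M_1+\bar M_2$ for all spins. The choice $t=0$ in (\ref{feq}) shows that this bound is approached as $\F\to0$. Notice also that $\nu_i$ is invariant under $S_i\to4\pi^2qJ_i^2/S_i$. This symmetry mirrors the relation between inner and outer horizon areas found by Ansorg and Hennig \cite{ah}, which guided our choice of variables.

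\subsection{Equilibrium conditions}
\label{sec:equ}

Because $\Phi$ is stationary in $t$ and $\theta_1$, the intensive variables are obtained by differentiating only its explicit dependence on $S_i$ and $J_i$:
\be
T_i=\frac{K(1-qj_i^2)}{8\pi PM\cos^2\theta_i}\ ,\qquad
\Omega_i=\frac{K(s+qj_i)}{2PM\cos^2\theta_i}\ .
\label{TO}
\ee
The ratio $\Omega_i/T_i$ is the value at $j_i$ of the function $4\pi(s+qj)/(1-qj^2)$, whose derivative has the sign of $n=1+2sj+qj^2$. The roots of $n$ have product $1/q$, so the conditions $qj^2<1$ and $n>0$ define an interval. Therefore, $T_1=T_2$ and $\Omega_1=\Omega_2$ imply $j_1=j_2$. Then (\ref{TO}) gives $\theta_1=\theta_2$, Eq.(\ref{crit}) gives $m_1=m_2$, and Eq.(\ref{mwp}) gives $S_1=S_2$. {\it The only binaries in thermal and rotational equilibrium are those with $S_1=S_2$ and $J_1=J_2$.}

We turn to the equation of state of the strut. At fixed $S_i$ and $J_i$, the first law gives $L=4\,\partial M/\partial\gamma$. Let us freeze $t$ at its value in a given state and put $M_t=\sqrt{\phi(t)}$. By (\ref{feq}), $M\geq M_t$ for nearby $\gamma$, with equality at the given state. Hence $\partial^2M/\partial\gamma^2\geq d^2M_t/d\gamma^2$ there. Now $M_t$ depends on $\gamma$ only through
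\be
\bar\gamma=\ln\sin^2\theta=\gamma+\ln\frac{1-t^2}{1-t^2e^\gamma}\ ,
\ee
which is increasing and convex in $\gamma$. To prove that $\partial L/\partial\gamma>0$, it is thus enough to show that the first two derivatives of $M_t$ with respect to $\bar\gamma$ are positive.

We use units with $h=1$, so that $m_i=y_i$, $M=1-D$ and $\lambda=D/x$. Let
\be
c_i=w_i(t-j_i)^2\sin^2\theta=\frac q2\,u_i(t-j_i)^2\ ,\qquad c=c_1+c_2\ .
\ee
Eq.(\ref{L}) shows that $0\leq c<L/2<X/2\leq1$. Differentiation of $\Phi$ gives $dM_t/d\theta=(D+c)/x>0$ and
\be
\frac{d^2M_t}{d\theta^2}=\frac{c}{x^2}-c-\frac{(D+c)^2}{x^2M}+W\ ,\qquad
W=\min_{\omega_1+\omega_2=1}\sum_i(A_i\omega_i^2+2B_i\omega_i)\ ,
\ee
where $\omega_i=d\theta_i/d\theta$, $A_1=m_1(1+3x_1^2)=y_1+3Dy_2$ and $B_1=2c_1y_2$. Since $c_1<1$, we have $2A_2B_1-B_1^2\geq12c_1Dy_1y_2$, and so
\be
W=\frac{A_1A_2+2A_2B_1+2A_1B_2-(B_1-B_2)^2}{M(1+3D)}>\frac{12cD^2}{x^2M(1+3D)}\ .
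\ee
Consequently,
\bea
\frac{4}{x^2}\frac{d^2M_t}{d\bar\gamma^2}&=&\frac{d^2M_t}{d\theta^2}+\left(x+\frac1x\right)\frac{dM_t}{d\theta}\nonumber\\
&>&D\left(1-\frac{y_1y_2}{y_1+y_2}\right)+\frac{c}{x^2M}\left(\frac{2+2D}{1+3D}-c\right)>0\ .
\eea
Since $\gamma$ decreases with $\F$ and $\ell=e^\gamma L$, we obtain for every binary
\be
\left(\frac{\partial L}{\partial\F}\right)_{S_i,J_i}<0\ ,\qquad
\frac{\partial^2M}{\partial\F^2}=-\left(\frac{\partial\ell}{\partial\F}\right)_{S_i,J_i}>0\ .
\label{mono}
\ee
{\it Whatever the masses and spins, the attraction grows as the horizons are brought together adiabatically, and either $L$ or $\ell$ can replace $\F$ as a local coordinate in every state.} In particular, the potential ${\cal M}(S_i,J_i,\ell)=M+\F\ell$ of \cite{hrr} is locally well defined everywhere. It is quasi-homogeneous, and $\ell$ has the weight assigned to $R$ in \cite{qqs}.

\subsection{Phase transitions}
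\label{sec:phases}

We now fix $\F$ and let the four variables $E^a$ fluctuate independently. On the phase space, with contact form $\Theta=dM-I_adE^a$, we use the GTD metric $G^{I}=\Theta^2+(E^aI_a)\,dE^bdI_b$ \cite{quev07,qqs18}. It is invariant under total Legendre transformations. In contrast to the metric $G^{II}$ used in \cite{qqs}, it singles out no variable, and so it treats both horizons alike. As $\F$ is dimensionless, $M$ is homogeneous of degree $1/2$ in $E^a$, and the induced metric is
\be
g=\frac M2\,H\ ,\qquad H=\frac{\partial^2M}{\partial E^a\partial E^b}\,dE^adE^b\ .
\label{g}
\ee
The negative eigenvalues of $H$ are the unstable modes, and $H^{-1}$ is the matrix of response functions. Since $M$ is analytic, curvature singularities can occur only where $\det H=0$.

To compute the signature of $H$, we vary $\Phi$ with respect to $E^a$, $\theta_1$ and $\eta$ simultaneously. Let $\alpha_i=\delta S_i/S_i$. Each term of $\Phi$ is $S_i$ times a function of $j_i$, $\theta_i$ and $\eta$. Along straight lines in $E^a$ we have $\delta^2j_i=-2\alpha_i\delta j_i$, which cancels the terms in $\alpha_i\delta j_i$. The result is $\delta^2\Phi=2MQ$, with
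\bea
Q&=&Q_0+2(\alpha_1-\alpha_2)\zeta\nonumber\\
&&+\sum_iw_i\,\delta j_i\left[\sin^2\theta\,\delta j_i+2\frac{d(r_i\cos\theta)}{d\eta}\,\delta\eta+4(j_i+r_i\cos\theta)x_i\delta\theta_i\right],
\label{Q}
\eea
where $\zeta=\lambda\delta\theta_1-p_1\delta\eta=-(\lambda\delta\theta_2-p_2\delta\eta)$.

The variable $\alpha_1+\alpha_2$ does not appear in $Q$. All the other terms containing $\zeta$ can be absorbed by a shift of $\alpha_1-\alpha_2$, so that this pair of variables contributes the signs $(+,-)$. In the remaining terms we may set $\zeta=0$, that is, $x_i\delta\theta_i=p_i\delta\eta/m_i$. The coefficient of $2w_i\delta j_i\delta\eta$ is then
\be
\frac{\cos^2\theta}{\sqrt q}\left[1+qt^2-2qtj_i+\frac{2(j_i+r_i\cos\theta)(t-j_i)(1-qtj_i)}{1+j_i^2-r_i^2}\right]
=\frac{\sqrt q\,(1+t^2)\sigma_i}{x^2m_i}\ .
\ee
Indeed, over the common denominator the bracket has the numerator $(1+t^2)(1-qj_i^2)$, and we can use (\ref{ju}). Completing the squares in $\delta j_1$ and $\delta j_2$ gives two positive terms and leaves $\G\,\delta\eta^2$, where
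\be
\G=\sum_i\left[\frac{p_i^2}{m_i}\left(\frac1{x_i^2}-1\right)-w_i(r_i^2+\dot r_i^2)
-\frac{q(1+t^2)^2w_i\sigma_i^2}{x^4m_i^2\sin^2\theta}\right]-\frac\lambda x\,(1+\dot\theta^2)\ .
\label{G}
\ee
Thus $Q$ has signature $(+,+,+,-,0,{\rm sgn}\,\G)$.

The Hessian of $M^2$ is the Schur complement of $2MQ_0$ in $2MQ$. The signature of a form is the union of those of a nondegenerate block and of its Schur complement \cite{hay}. By (\ref{neg}), the Hessian of $M^2$ therefore has signature $(+,+,0,{\rm sgn}\,\G)$, and by homogeneity the vector $E^a$ lies in its kernel. On the complementary subspace $dM=0$, this Hessian equals $2MH$. Finally, $H_{ab}E^b=-\partial_aM/2$, so that $E^a$ is $H$-orthogonal to that subspace and $H_{ab}E^aE^b=-M/4$. We arrive at
\be
{\rm signature}\,(H)=(+,+,-,{\rm sgn}\,\G)\ .
\label{sign}
\ee
All the changes of variables above are analytic in the state, and so $\det H$ is $\G$ times a nonvanishing analytic function.

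We conclude that {\it a binary has exactly two unstable modes if $\G<0$ and exactly one if $\G>0$. The response matrix and the metric $g$ are singular precisely where $\G=0$.} One unstable mode is the overall rescaling, which is known to be present for asymptotically flat vacuum black holes \cite{dias}. For $\G>0$, the form $H$ is positive on all fluctuations with $dM=0$, as it is for a single Kerr black hole.

Static binaries have $p_i=0$ and hence $\G<0$. The same sign holds for $\F\to0$ at fixed subextremal $S_i$ and $J_i$, because the sum in (\ref{G}) is then $O(x^{-2})$ while $\lambda\to\sqrt{m_1m_2}$. We will see below that the sign $\G>0$ also occurs.

If $\ell$ is fixed instead of $\F$, the relevant Hessian is that of ${\cal M}$, namely
\be
H_{ab}-\left(\frac{\partial^2M}{\partial\F^2}\right)^{-1}\frac{\partial\ell}{\partial E^a}\frac{\partial\ell}{\partial E^b}\ .
\ee
By (\ref{mono}), every negative direction of $H$ remains negative. This proves the instability found numerically in \cite{hrr} and extends it to all binaries.

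\subsection{Identical black holes}
\label{sec:ident}

Consider first the co-rotating case, $S_1=S_2$ and $J_1=J_2$. Here $\theta_i=\theta/2$ and $p_i=\lambda\dot\theta/2$. The terms in $p_i^2$ of (\ref{G}) add up to $\lambda\dot\theta^2/x$ and are cancelled by part of the last term. Therefore $\G<0$, and there is no transition at any spin or distance.

Now take $\alpha_1=-\alpha_2=\alpha$ and $\delta j_i=0$. This fluctuation preserves the total entropy and the total angular momentum, and it has $dM=0$. By symmetry, $\zeta$ decouples from $\delta\eta$ in (\ref{Q}), where it appears as $4\alpha\zeta+M(1+3x_1^2)\zeta^2/\lambda^2$. Eliminating $\zeta$, we get
\be
\delta^2M=-\frac{4\lambda^2\alpha^2}{M(1+3x_1^2)}<0\ .
\ee
Restoring the lost energy as heat increases the total entropy. In view of Sec. \ref{sec:equ}, {\it no binary is a local maximum of $S_1+S_2$ at fixed $M$, $J_1+J_2$ and $\F$.}

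Consider next the family of \cite{qqs}, for which $S_1=S_2=S$ and $J_1=-J_2=J$. The function $\Phi$ is then invariant under $t\to-t$, $\theta_1\leftrightarrow\theta_2$. Its unique critical point has $t=0$ and $\theta_i=\theta/2$, so that $m_1=m_2=m$ and $\sigma_1=\sigma_2=\sigma$. Let $\rho=R/2m>1$ and $\varsigma=\sigma/m$. We find $\cos\theta=1/\rho$, $\sin^2\theta=q$ and
\be
M^2=\frac{4\rho}{1+\rho}\left(\frac{S}{4\pi}+\frac{\pi qJ^2}{S}\right),\qquad
qj_i^2=\frac{1-\varsigma}{1+\varsigma}\ ,\qquad w_i=\frac{m(1+\varsigma)}{2}\ .
\label{even}
\ee
Substitution in (\ref{G}) gives
\be
\G=\frac{m\,\Gamma}{(\rho-1)(\rho^2-1)^2}\ ,\qquad
\Gamma=1-\varsigma^2-\varsigma^2(1+\varsigma)(\rho-1)-(\rho^2-1)^2\ .
\label{Gamma}
\ee
For $0<\varsigma<1$, both partial derivatives of $\Gamma$ are negative, and $\Gamma$ is positive at $\rho=1$ and negative at $\rho=\sqrt2$. Hence {\it for each $\varsigma\in(0,1)$ there is exactly one critical distance $R_c$, with $2m<R_c<2\sqrt2\,m$. The binary has two unstable modes for $R>R_c$ and only one for $R<R_c$.} Since $\sigma^2=m^2-J^2(R-2m)/[m^2(R+2m)]$, the critical curve can also be written as
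\be
16J^2=(R+2m)\left[8\sigma^2(m+\sigma)+(R-2m)(R+2m)^2\right].
\label{curve}
\ee

Let us verify that (\ref{curve}) is a curvature singularity. Denote derivatives of $M$ by subscripts and raise indices with $H$. The Christoffel symbols of $H$ are $M^a{}_{bc}/2$, and homogeneity gives $M_aM^a=-M$ and $\nabla_a\nabla_bM=-H_{ab}/2$. The curvature scalar of the conformally related metric (\ref{g}) is then
\be
R^{GTD}=\frac{1}{2M}\left(M_{abc}M^{abc}-M^a{}_{ac}M_b{}^{bc}\right)+\frac{9}{M^2}\ .
\label{RG}
\ee

The mass is invariant under $(S_1,S_2,J_1,J_2)\to(S_2,S_1,-J_2,-J_1)$, and the present family is the fixed set of this reflection. Along it, $H$ splits into an even and an odd block. The even block $H_{AB}$ is the Hessian of the mass in (\ref{even}), which is the Kerr mass up to constant rescalings, and it has signature $(+,-)$. By (\ref{sign}), the eigenvalue $\epsilon$ that vanishes on (\ref{curve}) is simple and has an odd unit eigenvector $\xi$. Near the curve, $\epsilon$ is a nonvanishing multiple of $\Gamma$.

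Components of $M_{abc}$ with an odd number of odd indices vanish by symmetry, and $M_{\xi\xi A}=\partial_A\epsilon$. At order $\epsilon^{-2}$, the first contraction in (\ref{RG}) contains $H^{AB}M_{\xi\xi A}M_{\xi\xi B}$ three times and the second contains it once. Thus, within the family,
\be
R^{GTD}=\frac{H^{AB}\,\partial_A\epsilon\,\partial_B\epsilon}{M\epsilon^2}+O(\epsilon^{-1})\ .
\label{pole}
\ee
Fixing $\F$ fixes $\rho$. On the critical curve, $d\epsilon$ is therefore a nonzero multiple of $d\varsigma$, and hence of $d(J/S)$. This covector annihilates $E^a$, which has negative norm in a block of signature $(+,-)$, so that its own norm is positive. The numerator in (\ref{pole}) does not vanish, and {\it the curvature scalar has a double pole on the curve (\ref{curve})}.

The singularity is accompanied by a breaking of the symmetry between the black holes. Fix $S$ and $\F$, let $E(J)$ be the symmetric state, and consider the equations
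\be
M_a(E(J)+\delta E)=M_a(E(J))
\label{bif}
\ee
for $\delta E$. At the critical value of $J$, their linearization $H$ has the one-dimensional kernel spanned by $\xi$, and $\xi^a\xi^b\,\partial_JH_{ab}=\partial_J\epsilon\neq0$. Under these conditions, the theorem of Crandall and Rabinowitz \cite{cr} provides a curve of solutions $\delta E=z\,\xi+o(z)$, with parameter $z$, which crosses the trivial one. Since $\xi$ is odd, these binaries are not symmetric. Nevertheless, they have $T_1=T_2$ and $\Omega_1=-\Omega_2$, with the same values of $T_i$, $\Omega_i$ and $\F$ as a symmetric binary. Unlike $S_i$, $J_i$ and $\F$, the intensive variables do not determine the state.

The transition (\ref{curve}) differs from the two singularities reported in \cite{qqs}. One of these is located at the zeros of
\be
(m+\sigma)m^4(R-2m)(R+2m)^3+J^2[m^2(3R-2m)(R+2m)^2-4J^2(R-2m)]\ .
\ee
Separated horizons require $R>2m$, and $\sigma^2>0$ means $J^2(R-2m)<m^4(R+2m)$. The expression is then positive, so this singularity is never reached by a binary. The other one is a divergence of a heat capacity built from $(\partial S/\partial m)_{J,R}$, which is not the inverse Hawking temperature at finite distance. For $J=0$, for instance, these two quantities are $8\pi m(1+3m/R)$ and $8\pi m(1+2m/R)$, respectively. A related difficulty with fixing the coordinate distance was pointed out in \cite{hrr}.

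\section{Final remarks}
\label{sec:con}

We have derived the fundamental equation (\ref{feq}) of two coaxial Kerr black holes with independent masses and angular momenta. The cubic equation of the exact solution appears in it as a stationarity condition, and the estimate (\ref{neg}) shows that the areas, the angular momenta and the force single out one binary. The inequalities (\ref{mono}) establish the thermodynamic role of the distance, proposed in \cite{qqs} for identical black holes, in the full five-parameter family.

At fixed force, the number of unstable modes is determined by the single function (\ref{G}). Distant black holes have one unstable mode each. Sufficiently close identical counter-rotating black holes have only one in total, although their horizons are still disjoint. In that family, the passage between the two regimes is a curvature singularity of the GTD metric and a bifurcation point towards unequal binaries.

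Our statements concern local thermodynamic stability within the exact family (\ref{cubic0})--(\ref{F0}), for positive Komar masses. We have not examined dynamical stability, nor the off-axis regularity of each member of the family. Away from the counter-rotating case, we have shown that the metric degenerates at $\G=0$, but we have not computed the behavior of the curvature there. The extension to negative Komar masses, to charged constituents and to more than two black holes remains open.

\begin{thebibliography}{99}

\bibitem{bw} R. Bach and H. Weyl, Math. Z. {\bf 13}, 134 (1922).

\bibitem{kn} D. Kramer and G. Neugebauer, Phys. Lett. A {\bf 75}, 259 (1980).

\bibitem{hkwx} Q. Han, M. Khuri, G. Weinstein, and J. Xiong, {\it Kerr black hole uniqueness}, arXiv:2608.23325.

\bibitem{cm} I. Cabrera-Munguia, Phys. Lett. B {\bf 786}, 466 (2018).

\bibitem{mr} V. S. Manko and E. Ruiz, Phys. Lett. B {\bf 794}, 36 (2019).

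\bibitem{hrr} C. Herdeiro, E. Radu, and C. Rebelo, Phys. Rev. D {\bf 81}, 104031 (2010).

\bibitem{kz} P. Krtou\v s and A. Zelnikov, JHEP {\bf 02}, 164 (2020).

\bibitem{rgm} C. J. Ram\'\i rez-Valdez, H. Garc\'\i a-Compe\'an, and V. S. Manko, {\it Thermodynamics of two aligned Kerr black holes}, arXiv:2007.02918.

\bibitem{gls} R. Gregory, Z. L. Lim, and A. Scoins, {\it Thermodynamics of many black holes}, arXiv:2012.15561.

\bibitem{cg} G. Cl\'ement and D. Gal'tsov, {\it The first law for stationary axisymmetric multi-black hole systems}, arXiv:2307.06282.

\bibitem{chr} M. S. Costa, C. Herdeiro, and C. Rebelo, Phys. Rev. D {\bf 79}, 123508 (2009).

\bibitem{quev07} H. Quevedo, J. Math. Phys. {\bf 48}, 013506 (2007).

\bibitem{qqs} H. Quevedo, M. N. Quevedo, and A. S\'anchez, Int. J. Mod. Phys. D {\bf 29}, 2050053 (2020), arXiv:1903.01647.

\bibitem{christ} D. Christodoulou, Phys. Rev. Lett. {\bf 25}, 1596 (1970).

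\bibitem{ah} M. Ansorg and J. Hennig, Class. Quantum Grav. {\bf 25}, 222001 (2008).

\bibitem{qqs18} H. Quevedo, M. N. Quevedo, and A. S\'anchez, Eur. Phys. J. C {\bf 79}, 229 (2019).

\bibitem{hay} E. V. Haynsworth, Linear Algebra Appl. {\bf 1}, 73 (1968).

\bibitem{dias} O. J. C. Dias, P. Figueras, R. Monteiro, H. S. Reall, and J. E. Santos, JHEP {\bf 05}, 076 (2010).

\bibitem{cr} M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. {\bf 8}, 321 (1971).

\end{thebibliography}
\end{document}
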